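\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}[1][.]%
 {\begin{trivlist}\item[]\textbf{Proof#1 }}%
 {\hspace*{\fill}$\square$\end{trivlist}}

\def\eps{\varepsilon}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\m{\boldsymbol{m}}
\def\n{\boldsymbol{n}}
\def\bv{\boldsymbol{v}}
\def\3{\boldsymbol{\hat{e}}_3}
\def\cc{c_{\rm cp}}
\def\tbeta{\tilde\beta}
\def\calS{\mathcal{S}}
\def\calN{\mathcal{N}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}
\begin{center}
{\LARGE Sharp thresholds for wavetrains and fronts in axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equations}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
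For the axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equation on the line we determine, for all parameter values, which wavetrains are spectrally stable, and we prove nonlinear stability away from the stability boundary. Answering a question of Melcher and Rademacher, we show that stability can be lost through a Hopf instability. This happens for some field and anisotropy if and only if current and polarization have opposite signs and the damping is below $\sqrt{(24\sqrt6-9)/125}$. We also turn their theorem on asymptotically fast fronts into a global one. From an explicit speed on, all nontrivial coherent structures are fronts, and they are counted by the critical points of a scalar potential. At every smaller speed this fails for suitable parameters. Finally, we obtain domain walls for any polarization and any nonzero speed under an explicit condition on the field.
\end{abstract}

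\section{Introduction}

We study the axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equation
\begin{equation}\label{e:llg}
\partial_t \m = \m\times \Big[ \alpha \partial_t \m - \partial_x^2 \m + (\mu m_3 - h)\3 + \frac{\beta}{1+\cc m_3}\,\m \times \3 \Big]
\end{equation}
for a magnetization $\m(x,t)\in\mathbb{S}^2$, $x\in\R$. The parameters are the damping $\alpha>0$, the anisotropy $\mu\in\R$, the field $h\in\R$, the current $\beta\in\R$ and the polarization $\cc\in(-1,1)$. Let $\rme^{\rmi\varphi}$ denote rotation about $\3$ by the angle $\varphi$. The basic patterns of \eqref{e:llg} are the \emph{wavetrains} $\m=\rme^{\rmi(kx-\omega t)}\m_0$ with constant $\m_0\neq\pm\3$, and the \emph{coherent structures}
\begin{equation}\label{e:coherent}
\m(x,t)=\rme^{\rmi\Omega t}\n(x-st),\qquad \n\in C^2(\R,\mathbb{S}^2),\quad \n' \text{ bounded},
\end{equation}
with speed $s$ and frequency $\Omega$. A coherent structure is \emph{trivial} if it is a wavetrain or one of the constants $\pm\3$. It is a \emph{front} if it connects two different trivial states, and a \emph{domain wall} if these are $\3$ and $-\3$.

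Both classes were analyzed by Melcher and Rademacher \cite{MR}. For wavetrains they located the fold and sideband instabilities and excluded other ones when $\beta\cc\ge0$. They left open whether a Hopf instability can occur when $\beta\cc<0$ \cite[Theorem 3, Remark 1]{MR}. They also constructed fronts for $|s|$ above an unspecified constant, with uniqueness near a slow manifold \cite[Theorem 6]{MR}. We give sharp forms of both results. The thresholds are
\begin{equation}\label{e:thresholds}
\alpha_*:=\sqrt{\frac{24\sqrt6-9}{125}}\approx0.631,\qquad
s_*:=\frac1\alpha\sqrt{\frac{|\beta\cc|}{2(1-\cc^2)}}.
\end{equation}

\paragraph{Wavetrains.} (Theorems~\ref{t:crit}, \ref{t:hopf}, \ref{t:nonlin}) We give a necessary and sufficient condition for spectral stability. If $\beta\cc\ge0$ or $\alpha\ge\alpha_*$, the fold and sideband conditions alone decide stability. If $\beta\cc<0$, the stable wavetrains form at most one band of wavenumbers, and for every $\alpha<\alpha_*$ this band ends in a Hopf instability for an open set of $(h,\mu)$. When the stability condition holds strictly, small localized perturbations decay at least like $t^{-1/2}$ in the nonlinear equation.

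\paragraph{Fronts.} (Theorems~\ref{t:fronts}, \ref{t:sharp}) For $s\ne0$ with $|s|\ge s_*$, every nontrivial coherent structure is a front. In the nondegenerate case there are exactly $n+1$ of them up to symmetry, where $n\le3$ is the number of wavetrains compatible with $(s,\Omega)$. For $\beta\cc=0$ this covers all nonzero speeds. The threshold is optimal: if $0<|s|<s_*$, there are periodically modulated profiles for suitable $h,\mu,\Omega$.

\paragraph{Domain walls.} (Theorem~\ref{t:wall}) For arbitrary $\cc$, $\Omega$ and $s\neq0$ there is exactly one domain wall as soon as $h$ exceeds an explicit bound.

\paragraph{Higher space dimensions.} The spectral results hold on $\R^N$ with $k^2$ replaced by $|k|^2$. Indeed, in \eqref{e:disp} below $k\ell$ becomes $k\cdot\ell$, and \eqref{e:H} shows that $\ell$ parallel to $k$ is the least stable direction.

\medskip
Some questions are not settled here. We determine the final state of a front only under the conditions of Theorem~\ref{t:fronts}(c), and we do not study the stability of fronts. Nor do we decide whether a domain wall exists for all parameters for which both $\pm\3$ are stable, as computations in \cite{SOR} suggest.

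Section~\ref{s:model} fixes notation and reviews related work. Wavetrains are treated in \S\ref{s:wt} and coherent structures in \S\ref{s:coh}.

\section{Review of the model}\label{s:model}

We write $m=m_3$ and $r^2=1-m^2$, denote derivatives in $m$ by subscripts, and set
\[
\tbeta(m)=\frac{\beta}{1+\cc m},\qquad g(m)=h-\mu m-\frac{\tbeta(m)}{\alpha},\qquad
Q(m)=-r^2\tbeta_m=\frac{\beta\cc\, r^2}{(1+\cc m)^2}.
\]
Since $(1-\cc^2)r^2=(1+\cc m)^2-(m+\cc)^2$, we have
\begin{equation}\label{e:Qbound}
|Q(m)|\le 2\alpha^2s_*^2,\qquad\text{with equality exactly at $m=-\cc$ if $\beta\cc\neq0$.}
\end{equation}

\paragraph{Two forms of the equation.}
Let $J=\m\times$ be the rotation by a right angle in the tangent plane, and let $D$ be the tangential part of the spatial derivative. The tangent fields $X=\3\times\m$ and $Z=\3-m\m$ are orthogonal, have length $r$, and satisfy
\begin{equation}\label{e:XZ}
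JX=Z,\quad JZ=-X,\quad DX=mJ\partial_x\m,\quad DZ=-m\,\partial_x\m,\quad \partial_xm=Z\cdot\partial_x\m .
\end{equation}
Applying $J$ to \eqref{e:llg} gives
\begin{equation}\label{e:vec}
(\alpha+J)\partial_t\m=D\partial_x\m+(h-\mu m)Z+\tbeta(m)X .
\end{equation}
Away from the poles let $\rme^{w}=(m_1+\rmi m_2)/(1+m_3)$ be the stereographic coordinate, with $w=u+\rmi\varphi$. Then $m=-\tanh u$, $\partial_u\m=-Z$ and $\partial_\varphi\m=X$, and $J$ acts as $\rmi$. So \eqref{e:vec} becomes the semilinear equation
\begin{equation}\label{e:w}
(\alpha+\rmi)\partial_tw=\partial_x^2w+m\big((\partial_xw)^2+\mu\big)-h+\rmi\tbeta(m).
\end{equation}
Rotation by $\pi$ about the first coordinate axis reverses the signs of $m,h,\beta,\cc,\Omega$ and preserves $\beta\cc$. We call this the \emph{flip}.

\paragraph{Related work.}
For $\beta\cc=0$ and $\mu<0$ there are explicit domain walls, found by Goussev, Robbins and Slastikov \cite{GRS}; see also \cite[Theorem 5]{MR}. Their stability is treated in \cite{Jizzini,CI}. Siemer, Ovsyannikov and Rademacher \cite{SOR} construct walls near this family for $|\cc|\ll1$. For strong fields and no current, Goussev, Robbins, Slastikov and Vasylkevych \cite{GRSV} view the profile equation as a spherical pendulum, derive conditions on $(s,\Omega)$ for a connection between the poles, and observe a selected wall in simulations. Rademacher and Siemer \cite{RS} compute the linear spreading speed and frequency for general $\cc$ and observe the corresponding walls numerically. Counting dimensions of invariant manifolds for such profiles goes back to van Saarloos and Hohenberg \cite{vSH}.

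Our results on coherent structures rest on two Lyapunov functions and need no small parameter. For $\beta\cc=0$ the first of them expresses the usual energy law of the Landau-Lifshitz-Gilbert equation. Concerning wavetrains, instabilities at finite wavenumber are known for plane waves of the complex Ginzburg-Landau equation \cite{MV}.

\section{Wavetrains}\label{s:wt}

Substituting $w_*=u_0+\rmi(kx-\omega t)$ into \eqref{e:w} gives the existence conditions of \cite{MR},
\begin{equation}\label{e:exist}
g(m)+k^2m=0,\qquad \omega=-\tbeta(m)/\alpha,\qquad |m|<1 .
\end{equation}
We identify wavetrains that differ by a rotation. To each wavetrain we associate the numbers
\[
P=r^2(\mu-k^2),\qquad Q=Q(m),\qquad \kappa=2km .
\]
A perturbation $v=v_1+\rmi v_2$ of $w_*$ changes $m$ by $-r^2v_1$ to first order, so the linearization is
\begin{equation}\label{e:lin}
(\alpha+\rmi)\partial_tv=\partial_x^2v+\rmi\kappa\,\partial_xv-(P-\rmi Q)v_1 .
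\end{equation}
This is a real system for $(v_1,v_2)$ with constant coefficients. Its $L^2$-spectrum consists of the roots $\lambda$, for $\ell\in\R$ and $L=\ell^2$, of
\begin{equation}\label{e:disp}
\begin{aligned}
d(\lambda,\ell)&=(\alpha\lambda+L)(\alpha\lambda+L+P)+(\lambda-\rmi\kappa\ell)(\lambda-\rmi\kappa\ell-Q)
=(1+\alpha^2)\lambda^2+d_1\lambda+d_0,\\
d_1&=2\alpha L+\alpha P-Q-2\rmi\kappa\ell,\qquad d_0=L(L+P-\kappa^2)+\rmi\kappa Q\ell .
\end{aligned}
\end{equation}
The wavetrain is \emph{spectrally stable} if all roots have $\Re\lambda\le0$, and \emph{unstable} otherwise. It is \emph{diffusively stable} if zero is a simple root at $\ell=0$ and all roots satisfy $\Re\lambda\le-c\ell^2$ for some $c>0$. A spectrally stable wavetrain is at a \emph{Hopf instability} if it has a nonzero purely imaginary root.

\subsection{Spectral stability of wavetrains}

For $\alpha P>Q$ we define
\[
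\Psi(L)=\frac{(L+P)\,(2L+P-Q/\alpha)^2}{(2L+P)^2+Q^2},\qquad K_*=\min_{L\ge0}\Psi(L).
\]

\begin{Theorem}\label{t:crit}
A wavetrain is diffusively stable if and only if $\alpha P>Q$ and $\kappa^2<K_*$. It is spectrally stable if and only if either $\alpha P>Q$ and $\kappa^2\le K_*$, or $\alpha P=Q\ge0$ and $\kappa=0$.
\end{Theorem}

\begin{Theorem}\label{t:hopf}~
\begin{itemize}
\item[(a)] Let $\beta\cc\ge0$ or $\alpha\ge\alpha_*$. Then no Hopf instability occurs, and a wavetrain is diffusively stable if and only if
\[
\alpha P>Q\qquad\text{and}\qquad \alpha^2\kappa^2(P^2+Q^2)<P(\alpha P-Q)^2 .
\]
\item[(b)] Let $\beta\cc<0$. Diffusively stable wavetrains exist if and only if $\mu>0$ and there is a wavetrain with $k=0$. In that case there is $k_*\in(0,\sqrt\mu\,]$ such that each $|k|<k_*$ has exactly one wavetrain, which is diffusively stable, while all wavetrains with $|k|>k_*$ are unstable.
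\item[(c)] Let $\beta\cc<0$ and $\alpha<\alpha_*$. For a nonempty open set of $(h,\mu)$, the wavetrain with wavenumber $k_*$ is at a Hopf instability and satisfies the two strict inequalities in (a).
\end{itemize}
\end{Theorem}

\begin{Remark}
The inequalities in (a) are the fold and sideband conditions of \cite[\S4.3]{MR}. That section also contains \eqref{e:disp}, an equation for imaginary roots equivalent to $\Psi(L)=\kappa^2$, and the case $\beta\cc\ge0$ of (a). By (c), the smallness of $\alpha$ in \cite[Theorem 3(b)]{MR} cannot be uniform in $h$ and $\mu$.
\end{Remark}

\begin{Remark}
For $\alpha=\frac14$, $\beta=\frac92$, $\cc=-\frac12$, $h=26$, $\mu=40$ there is a wavetrain with $k=6$ and $m=\frac12$. It has $P=3$, $Q=-3$ and
\[
\Psi(3)=29.4<\kappa^2=36<\Psi(0)=37.5 .
\]
So it is fold and sideband stable, but unstable at $\ell^2=3$.
\end{Remark}

\begin{Proof}[ (Theorem~\ref{t:crit})]
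At $\ell=0$ the roots are $0$ and $(Q-\alpha P)/(1+\alpha^2)$. Hence $\alpha P\ge Q$ is necessary for spectral stability, and $\alpha P>Q$ for diffusive stability. Assume $\alpha P\ge Q$ and $\ell\neq0$, and let $\lambda_1,\lambda_2$ be the roots. Then $\Re(\lambda_1+\lambda_2)=-\Re d_1/(1+\alpha^2)<0$. Vieta's formulas give
\[
H:=(\Re d_1)^2\,\Re d_0+\Re d_1\,\Im d_1\,\Im d_0-(1+\alpha^2)(\Im d_0)^2
=(1+\alpha^2)^3\,|\lambda_1+\bar\lambda_2|^2\,\Re\lambda_1\,\Re\lambda_2 .
\]
Thus $\max_j\Re\lambda_j$ has the sign of $-H$. Inserting the coefficients and using $\Re d_1+Q=\alpha(2L+P)$, we find
\begin{equation}\label{e:H}
H=\alpha^2L\Big[(L+P)(2L+P-Q/\alpha)^2-\kappa^2\big((2L+P)^2+Q^2\big)\Big].
\end{equation}
If $\alpha P=Q$, this is nonnegative for all $L>0$ exactly when $\kappa=0$ and $P\ge0$. If $\alpha P>Q$, it has the sign of $\Psi(L)-\kappa^2$. This proves the spectral criterion.

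Let $\alpha P>Q$. As $\ell\to0$ one root tends to a negative number. By the two expressions for $H$, the real part of the other root is $-c_0(\Psi(0)-\kappa^2)\ell^2+o(\ell^2)$ with $c_0>0$. As $|\ell|\to\infty$ the quotients $\lambda_j/\ell^2$ tend to $-1/(\alpha\pm\rmi)$. By compactness for the remaining $\ell$, diffusive stability is equivalent to $\Psi(L)>\kappa^2$ for all $L\ge0$.
\end{Proof}

\begin{Proof}[ (Theorem~\ref{t:hopf})]
By Theorem~\ref{t:crit}, spectral stability requires $P\ge0$. If $P=0$ or $\alpha P=Q$, it also requires $\kappa=0$. Then $H>0$ for $L>0$, so there is no Hopf instability, and the wavetrain is not diffusively stable. We may therefore assume $\alpha P>\max\{Q,0\}$.

\medskip\noindent\textit{Part (a).} It suffices to show $\Psi(L)>\Psi(0)$ for all $L>0$. If $Q\ge0$, this follows from
\[
\Psi(L)=(L+P)\frac{(1-Q/(\alpha y))^2}{1+Q^2/y^2},\qquad y=2L+P>Q/\alpha .
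\]
If $Q<0$, put $R=-Q$, $a=1/\alpha$, $p=P/R$ and $\tau=L/R$. Expanding gives
\begin{equation}\label{e:diff}
\Psi(L)-\Psi(0)=R\tau\,\frac{4(p^2+1)\tau^2+4C_2\tau+(p+a)C_1}{(p^2+1)\big((2\tau+p)^2+1\big)},
\end{equation}
where
\[
C_1=p^3+5p-a(3p^2-1),\qquad C_2=p^3-ap^2+(2-a^2)p+a .
\]
The function $(3p^2-1)/(p^3+5p)$ on $p>0$ is maximal where $3p^4-18p^2-5=0$, that is, at $p^2=3+\frac43\sqrt6$. The maximal value is $\alpha_*$. Hence $C_1\ge0$ for all $p>0$ if and only if $\alpha\ge\alpha_*$.

In that case $a\le1/\alpha_*<8/5$. Now $C_2$ is concave in $a$. It equals $p^3+2p>0$ at $a=0$, and at $a=8/5$ it equals
\[
p\big(p-\tfrac65\big)^2+\tfrac45\big(p-\tfrac54\big)^2+\tfrac7{20}>0 .
\]
So $C_2>0$, and \eqref{e:diff} proves (a).

\medskip\noindent\textit{Part (b).} Here $Q<0$, and we keep the notation $R,a,p$. Since $P>0$ we have $k^2<\mu$ and $K_*>0$. The function $g(m)+k^2m$ is strictly decreasing in $m$, so each such $k$ has at most one wavetrain. If $g(0)=0$, it has $m=\kappa=0$, and the claim holds with $k_*=\sqrt\mu$.

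Otherwise we may assume $g(0)>0$, by the flip. Then $m>0$, and among the $k$ with $k^2<\mu$ a wavetrain exists exactly for $k^2<K_1:=\min\{\mu,-g(1)\}$. Suppose $K_1>0$. With a dot denoting $m\,\rmd/\rmd m$ along this branch, \eqref{e:exist} gives
\[
(k^2)^{\textstyle\cdot}=\frac{P+aR}{r^2}>0 .
\]
So $m$ and $\kappa^2$ increase with $k^2$. At $k=0$ we have $\kappa^2<K_*$. As $k^2\to K_1$ we have $P\to0$, hence $K_*\le\Psi(0)\le(1+a^2)P\to0$, and eventually $\kappa^2>K_*$. It remains to show that $\kappa^2=K_*$ holds only once.

Write $K_*=Rf(p)$, where
\[
f(p)=\min_{y\ge p}\frac{(y+p)(y+a)^2}{2(y^2+1)} .
\]
The function $f$ is continuous and nondecreasing. From $p=(\mu-k^2)(1+\cc m)^2/|\beta\cc|$ we get
\[
\frac{\dot p}{p}=-1-\frac ap+\frac{2\cc m}{1+\cc m}<0 ,
\]
so $f(p)$ is nonincreasing along the branch. Choosing $y=p+a$ and using $4(p+a)^3-(2p+a)(p+2a)^2=2p^3+3ap^2$, we see that $K_*<2(P+aR)$. Thus $0<\kappa^2<2(P+aR)$ near every point with $\kappa^2=K_*$, and there
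\[
\Big(\log\frac{\kappa^2}{R}\Big)^{\textstyle\cdot}
=2+\frac{4m^2(P+aR)}{r^2\kappa^2}+\frac{2m^2}{r^2}+\frac{2\cc m}{1+\cc m}
\ge 2+\frac{4m^2}{r^2}-\frac{2m}{1-m}=\frac{2}{1+m}>0 .
\]
So $\kappa^2/R-f(p)$ is strictly increasing near each of its zeros, and therefore has exactly one zero. This defines $k_*$. Wavetrains with $k^2>\mu$ have $P<0$, and those with $k^2=\mu$ have $P=0$ and $\kappa\ne0$. All of these are unstable.

\medskip\noindent\textit{Part (c).} Since $\alpha<\alpha_*$, there is $p>0$ with $C_1<0$. Fix any $m\in(0,1)$, which determines $R$, and put $P=pR$. By \eqref{e:diff} we have $0<K_*<\Psi(0)$. Set $k=\sqrt{K_*}/(2m)$ and $\mu=k^2+P/r^2$, and choose $h$ so that \eqref{e:exist} holds. This wavetrain has $\kappa^2=K_*$, so $k=k_*$.

At a minimizer $L=\ell^2>0$ of $\Psi$ we have $H=0$, so one root is purely imaginary. It is nonzero because $\Im d(0,\ell)=\kappa Q\ell\ne0$. Finally, $k_*$ is the unique sign change of a continuous function and so depends continuously on $(h,\mu)$. Hence $C_1<0$ at $k_*$ for all nearby $(h,\mu)$.
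\end{Proof}

\begin{Remark}
For $Q<0<P$, formula \eqref{e:diff} shows that $K_*<\Psi(0)$ if and only if $C_1<0$, or $C_2<0$ and $C_2^2>(p^2+1)(p+a)C_1$. The derivative $\Psi'(L)$ has the sign of the cubic $y^3-ay^2+(3-2ap)y+a+2p$ at $y=2\tau+p$. This cubic is positive at $y=0$. So if $K_*<\Psi(0)$, the minimum is attained at its largest root.
\end{Remark}

\subsection{Nonlinear stability of wavetrains}

We follow the approach to diffusive stability developed in \cite{CEE,BK,Schneider}. It is short here because \eqref{e:w} is semilinear and does not contain the undifferentiated phase.

\begin{Theorem}\label{t:nonlin}
Let $\m_*$ be a wavetrain with $\alpha P>Q$ and $\kappa^2<K_*$. There are $\eps_0,C>0$ with the following property. If $\m^0:\R\to\mathbb{S}^2$ satisfies $\eps:=\|\m^0-\m_*(\cdot,0)\|_{W^{1,1}\cap H^2}\le\eps_0$, then \eqref{e:llg} has a global solution with initial value $\m^0$, and
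\[
\|\m(t)-\m_*(t)\|_{\infty}\le C\eps(1+t)^{-1/2},\qquad \|m_3(t)-m_{*,3}\|_{\infty}\le C\eps(1+t)^{-1}.
\]
\end{Theorem}

\begin{Proof}
Put $w=w_*+v$, $V=(v_1,v_2)^{\rm t}$ and $Y=(v_1,\partial_xv_1,\partial_xv_2)^{\rm t}$. In Fourier space, $\hat Y=S(\ell)\hat V$ with a $3\times2$ matrix $S(\ell)$, and \eqref{e:w} reads
\[
\partial_t\hat V=M(\ell)\hat V+\widehat{\calN(Y)} .
\]
Here $M$ is the symbol of \eqref{e:lin}, and $\calN$ is real analytic near $0$ with $\calN(Y)=O(|Y|^2)$. Since $\m_*$ stays away from the poles, $\|(1+|\ell|)\hat V(0)\|_{L^1\cap L^\infty}\le C\eps$.

We claim that for some $c>0$
\begin{equation}\label{e:semigroup}
|\rme^{tM(\ell)}|\le C\rme^{-c\ell^2t},\qquad |S(\ell)\rme^{tM(\ell)}|\le\Gamma(t,\ell):=C(|\ell|+\rme^{-ct})\rme^{-c\ell^2t}.
\end{equation}
For large $|\ell|$ this holds because the Hermitian part of $M$ is $-\alpha\ell^2/(1+\alpha^2)+O(|\ell|)$. On compact sets not containing $\ell=0$ it follows from Theorem~\ref{t:crit}. For small $|\ell|$ the eigenvalues are separated, and $\rme^{tM}=\rme^{t\lambda_1(\ell)}\Pi(\ell)+O(\rme^{-2ct})$ with a smooth projection $\Pi$. The range of $\Pi(0)$ is spanned by $(0,1)^{\rm t}$, so $S(\ell)\Pi(\ell)=O(\ell)$. This proves \eqref{e:semigroup}. Note that $\|\Gamma(t)\|_\infty\le Ct^{-1/2}$ and $\|\Gamma(t)\|_1\le Ct^{-1}$.

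We solve
\[
\hat Y(t)=S\rme^{tM}\hat V(0)+\int_0^tS\rme^{(t-\tau)M}\widehat{\calN(Y(\tau))}\,\rmd\tau
\]
in the norm $\eta=\sup_{t\ge0}\big[(1+t)^{1/2}\|\hat Y(t)\|_\infty+(1+t)\|\hat Y(t)\|_1\big]$. The first term has norm at most $C\eps$. For small $\eta$, the power series of $\calN$ and Young's inequality give
\[
\|\widehat{\calN(Y(\tau))}\|_\infty\le C\eta^2(1+\tau)^{-3/2},\qquad \|\widehat{\calN(Y(\tau))}\|_1\le C\eta^2(1+\tau)^{-2}.
\]
So the integral is bounded in $L^\infty$ by
\begin{equation}\label{e:conv}
C\eta^2\int_0^t(t-\tau)^{-1/2}(1+\tau)^{-3/2}\rmd\tau\le C\eta^2(1+t)^{-1/2}.
\end{equation}
For $t\ge1$ it is bounded in $L^1$ by
\[
C\eta^2\int_0^{t/2}(t-\tau)^{-1}(1+\tau)^{-3/2}\rmd\tau+C\eta^2\int_{t/2}^t(t-\tau)^{-1/2}(1+\tau)^{-2}\rmd\tau\le C\eta^2(1+t)^{-1}.
\]
For $t\le1$ we use the second integrand on all of $(0,t)$. Differences are estimated in the same way, so the contraction principle gives a solution with $\eta\le C\eps$.

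Duhamel's formula now defines $V$, and \eqref{e:semigroup} and \eqref{e:conv} give $\|\hat V(t)\|_1\le C\eps(1+t)^{-1/2}$. The resulting mild solution of \eqref{e:w} is smooth for $t>0$ by parabolic regularity. The two claimed bounds follow from those on $\|\hat V\|_1$ and $\|\hat Y\|_1$.
\end{Proof}

\section{Coherent structures}\label{s:coh}

Let $s\neq0$. Reflection in $x$ reverses $s$, so we assume $s>0$ from now on. Define the selected wavenumber $q$ and, up to a constant, the potential $U$ on $[-1,1]$ by
\[
q(m)=\frac{\Omega-\tbeta(m)/\alpha}{s},\qquad U_m=g(m)+m\,q(m)^2 .
\]
By \eqref{e:exist}, the zeros of $U_m$ in $(-1,1)$ are the altitudes of the wavetrains of the form \eqref{e:coherent}, and their wavenumbers are $k=q(m)$.

\paragraph{Coherent structure ODEs.}
Let $'=\rmd/\rmd\xi$ with $\xi=x-st$, and evaluate $m,J,X,Z$ at $\n$. Inserting \eqref{e:coherent} into \eqref{e:vec} gives an ODE on the tangent bundle of $\mathbb{S}^2$,
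\begin{equation}\label{e:ode}
D\n'=-s(\alpha+J)\n'-(g-sq)Z+\alpha sq\,X .
\end{equation}
In terms of $\bv=\n'-q(m)X$ this reads $D\n'=-s(\alpha+J)\bv-gZ$. By \eqref{e:XZ} it is equivalent to
\begin{equation}\label{e:v}
D\bv=-\alpha s\bv-(s+mq)J\bv-U_mZ-q_m(Z\cdot\bv)X,\qquad m'=Z\cdot\bv .
\end{equation}
Away from the poles we may remove the rotation symmetry by setting $z=u'+\rmi\varphi'$. Then \eqref{e:w} gives
\begin{equation}\label{e:z}
u'=\Re z,\qquad z'=g(m)-mz^2-s(\alpha+\rmi)\big(z-\rmi q(m)\big),\qquad m=-\tanh u .
\end{equation}
Wavetrains are the equilibria of \eqref{e:z}. With $\sigma=s+\kappa$, the linearization at a wavetrain is $\tilde u'=\Re\tilde z$, $\tilde z'=-(\alpha s+\rmi\sigma)\tilde z+(P-\rmi Q)\tilde u$. Its characteristic polynomial is
\begin{equation}\label{e:chi}
\chi(\nu)=\nu\big((\nu+\alpha s)^2+\sigma^2\big)-P(\nu+\alpha s)+\sigma Q,\qquad \chi(0)=\alpha s\,r^2U_{mm}.
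\end{equation}
Solutions are always counted up to translation and rotation.

\begin{Lemma}\label{l:local}
Let $s>0$.
\begin{itemize}
\item[(a)] If $\pm U_m(\pm1)>0$, exactly one nontrivial solution of \eqref{e:ode} has $(\n,\n')\to(\pm\3,0)$ as $\xi\to-\infty$. If $\pm U_m(\pm1)<0$, this equilibrium is a sink.
\item[(b)] If $U_{mm}<0$ at a wavetrain, exactly two nonconstant solutions of \eqref{e:z} converge to it as $\xi\to-\infty$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(a) By the flip it suffices to consider $\3$. With $\zeta=n_1+\rmi n_2$ and $g,q$ evaluated at $m=1$, the linearization of \eqref{e:ode} is $\zeta''+s(\alpha+\rmi)\zeta'=(g+\rmi(\alpha+\rmi)sq)\zeta$. Its exponents are $\rmi q+\nu_{1,2}$, where
\[
\nu^2+\big((\alpha+\rmi)s+2\rmi q\big)\nu-U_m(1)=0 .
\]
Thus $\Re\nu_1+\Re\nu_2=-\alpha s$ and $\Re\nu_2=-U_m(1)\,\Re\nu_1/|\nu_1|^2$. Both real parts are negative if $U_m(1)<0$, and they have opposite signs if $U_m(1)>0$. In the latter case the local unstable manifold is a rotation invariant disc. Every nontrivial orbit in it crosses a given small circle, on which the rotations act transitively.

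(b) Since $\chi(0)<0$, there is a root $\nu_1>0$. The other two roots have sum $-2\alpha s-\nu_1<0$ and product $-\chi(0)/\nu_1>0$, so their real parts are negative. Hence the unstable manifold is one-dimensional.
\end{Proof}

\subsection{Fronts at speeds $s\ge s_*$}

The function $(1+\cc m)^2U_m$ is a polynomial of degree at most three. If $\beta\cc\ne0$, it is nonzero at $m=-1/\cc$. So $U$ is constant only if $\beta\cc=0$, $h=\beta/\alpha$ and $q^2=\mu$. In all other cases the set
\[
\calS=\{-1,1\}\cup\{m\in(-1,1):U_m(m)=0\}
\]
has $n+2$ elements, where $n\le3$ is the number of wavetrains. It divides $[-1,1]$ into $n+1$ open intervals, which we call \emph{gaps}. On each gap $U$ is strictly monotone, and we call the endpoint with larger $U$ its \emph{top}. We say that $U$ is \emph{nondegenerate} if $U_m(\pm1)\neq0$ and all zeros of $U_m$ in $(-1,1)$ are simple. Finally, put
\[
\delta=\alpha\,\frac{s^2-s_*^2}{s},\qquad \Lambda=\max_{|m|\le1}r\,|U_m| .
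\]

\begin{Theorem}\label{t:fronts}
Let $s>0$ and $s\ge s_*$, with all other parameters arbitrary. If $U$ is constant, all coherent structures are trivial. Otherwise the following hold.
\begin{itemize}
\item[(a)] Every nontrivial coherent structure is a front: $\bv\to0$ and $m\to m^\pm\in\calS$ as $\xi\to\pm\infty$, with $U(m^+)<U(m^-)$. It starts in a gap $I$, in the sense that $m^-$ is the top of $I$ and $m(\xi)\in I$ for $\xi$ near $-\infty$.
\item[(b)] In every gap there starts at least one front. If $U$ is nondegenerate there starts exactly one, so that there are exactly $n+1$ nontrivial coherent structures.
\item[(c)] Let a front start in $I$, and let $m_a$ be the endpoint of $I$ other than $m^-$. Then $m^+=m_a$ if $m_a=\pm1$. The same holds if $U$ increases from $m_a$ to the far endpoint $m_b$ of the next gap and
\[
U(m_b)\ge U(m^-)\qquad\text{or}\qquad 2\delta^2\big(U(m_b)-U(m_a)\big)\ge\Lambda^2 .
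\]
\end{itemize}
\end{Theorem}

In particular there is a domain wall whenever $s\ge s_*$ and no wavetrain is compatible with $(s,\Omega)$. Before the proof we record what the theorem says in the variational case.

\begin{Corollary}\label{c:var}
Let $\beta\cc=0$, so that $q$ is constant, and put $\tilde h=h-\beta/\alpha$. For every $s>0$ the nontrivial coherent structures are as follows.
\begin{enumerate}
\item If $|q^2-\mu|<|\tilde h|$, there is exactly one, and it is a domain wall.
\item If $\mu-q^2>|\tilde h|$, there are exactly two. They lead from the wavetrain to $\3$ and to $-\3$.
\item If $q^2-\mu>|\tilde h|$, there are exactly two, one starting at each pole. A front starting at a pole with the smaller value of $U$ ends at the wavetrain. The other one ends at the wavetrain or at the opposite pole.
\end{enumerate}
\end{Corollary}

\begin{Proof}
Apply Theorem~\ref{t:fronts} with $s_*=0$ and $U=\tilde hm+\frac12(q^2-\mu)m^2$.
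\end{Proof}

\begin{Remark}~
\begin{enumerate}
\item Let $\Omega=\Omega_0+\Omega_1s$ and $s\to\infty$. Then $U_m\to g+\Omega_1^2m$ with all derivatives, and $\delta\to\infty$. If the limit is nondegenerate, (c) applies to every gap for large $s$. This recovers the connections of \cite[Theorem 6]{MR} and shows that there are no further coherent structures.
\item Some condition is needed in (c). For $|\tilde h|<-\mu$, the moving walls of \cite{GRS} have $q^2=-\mu/\alpha^2$. They belong to item 3 of the corollary and pass over the wavetrain.
\item For $\beta\cc=0$ and $\tilde h>|\mu|$, the linear spreading speed and frequency of \cite{GRSV,RS} are given by $s=2q$ and $q^2=(\tilde h+\mu)/(1+\alpha^2)$. Item 1 of the corollary gives existence and uniqueness of the corresponding wall for all such fields.
\end{enumerate}
\end{Remark}

\begin{Proof}[ (Theorem~\ref{t:fronts})]
Consider
\[
N=\tfrac12|\bv|^2+U(m).
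\]
By \eqref{e:v} we have $N'=-\alpha s|\bv|^2-q_m(Z\cdot\bv)(X\cdot\bv)$. Now $r^2q_m=Q/(\alpha s)$ and $|(Z\cdot\bv)(X\cdot\bv)|\le\frac12r^2|\bv|^2$. With \eqref{e:Qbound} this gives
\begin{equation}\label{e:lyap}
N'\le-\Big(\alpha s-\frac{|Q(m)|}{2\alpha s}\Big)|\bv|^2\le-\delta|\bv|^2\le0 .
\end{equation}
Suppose $N'=0$ at a point with $\bv\neq0$. Then $s=s_*$, $m=-\cc$ and $|Z\cdot\bv|=|X\cdot\bv|\ne0$. So $m'\neq0$, and the zero of $N'$ is isolated. Hence, if $N$ is constant on an interval, then $\bv=0$ there. By \eqref{e:v}, $m$ is then constant and $U_mZ=0$, so the solution is trivial. Thus $N$ decreases strictly along every nontrivial solution.

\medskip\noindent\textit{Part (a).} By \eqref{e:lyap} every forward orbit is bounded. The backward orbit of a coherent structure is bounded by definition. The limit set of a bounded half-orbit is compact, connected and invariant, and $N$ is constant on it. It therefore consists of trivial orbits.

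If $U$ is constant, $N$ has the same limit at both ends, and the solution is trivial. Otherwise $\calS$ is finite, so $\bv\to0$ and $m\to m^\pm\in\calS$. For a nontrivial solution we obtain
\begin{equation}\label{e:barrier}
U(m(\xi))\le N(\xi)<U(m^-)\quad\text{for all }\xi,\qquad U(m^+)<U(m^-).
\end{equation}
So $m(\xi)$ stays on one side of $m^-$, and $m^-$ is the top of the adjacent gap on that side.

\medskip\noindent\textit{Part (b).} Let $I$ be a gap with top $m^-$, and fix $\bar m\in I$. Take initial data on a fixed meridian with $\bv=0$ and $m=m^{(j)}$, where $m^{(j)}\to m^-$ lies strictly between $m^-$ and $\bar m$. Along the forward orbit $U(m)\le U(m^{(j)})<U(m^-)$, and $m$ converges to a point of $\calS$. So $m$ reaches $\bar m$ at a first time $T_j$. The initial data converge to a point on a trivial orbit with $m\equiv m^-$, so $T_j\to\infty$.

Shift the solutions by $T_j$. Since $N\le U(m^-)$, a subsequence converges locally uniformly to a coherent structure. It has $m(0)=\bar m$, and $m(\xi)$ lies between $m^-$ and $\bar m$ for $\xi\le0$. By (a) it is a front starting in $I$.

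Now let $U$ be nondegenerate. If the top is a pole, uniqueness follows from Lemma~\ref{l:local}(a). An interior top has $U_{mm}<0$ and is the top of two gaps. At least one front starts in each of them, and by Lemma~\ref{l:local}(b) there are at most two in total.

\medskip\noindent\textit{Part (c).} If $m_a=\pm1$, then $m_a$ is the only point of $\calS$ on the side of $m^-$ that contains $I$. If $U(m_b)\ge U(m^-)$, then \eqref{e:barrier} prevents $m$ from reaching $m_b$ or converging to it. In both cases $m^+=m_a$.

In the last case $\delta>0$, and \eqref{e:v} gives $\frac12(|\bv|^2)'\le-\delta|\bv|^2+\Lambda|\bv|$. Since $\bv\to0$ at $-\infty$, it follows that $|\bv|\le\Lambda/\delta$. If $m$ never reaches $m_a$, it converges to $m_a$. If it does reach $m_a$, then at that time $N\le U(m_a)+\Lambda^2/(2\delta^2)\le U(m_b)$. Since $N$ decreases strictly, $m$ can neither reach $m_b$ afterwards nor converge to it.
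\end{Proof}

\subsection{Modulated wavetrains at speeds $s<s_*$}

\begin{Theorem}\label{t:sharp}
Let $\alpha,\beta,\cc$ be given and $0<s<s_*$. Then there are $h,\mu,\Omega$ for which \eqref{e:llg} has a coherent structure of speed $s$ whose component $m_3$ is periodic and nonconstant. So Theorem~\ref{t:fronts}(a) fails at every such speed.
\end{Theorem}

\begin{Proof}
We have $\beta\cc\neq0$. Take $m=-\cc\ne0$, so that $|Q|=2\alpha^2s_*^2$ by \eqref{e:Qbound}. Choose $k$ with $\sigma=s+2km=\alpha s\,\mathrm{sgn}\,Q$, and $\Omega$ with $q(m)=k$. For each $\mu$ choose $h$ so that \eqref{e:exist} holds. This gives a family of systems \eqref{e:z} with a common equilibrium, parametrized by $P\in\R$. By \eqref{e:chi},
\[
\chi(\nu)=\nu^3+2\alpha s\nu^2+(2\alpha^2s^2-P)\nu+\alpha s(|Q|-P).
\]
At $P_0=4\alpha^2s^2-|Q|$ this equals $(\nu+2\alpha s)(\nu^2+\varpi^2)$, where $\varpi^2=2\alpha^2(s_*^2-s^2)>0$. The root $\nu=\rmi\varpi$ satisfies
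\[
\Re\frac{\rmd\nu}{\rmd P}=\Re\frac{\rmi\varpi+\alpha s}{2\rmi\varpi(\rmi\varpi+2\alpha s)}=\frac{\alpha s}{2(\varpi^2+4\alpha^2s^2)}\neq0 .
\]
So a simple pair of nonzero eigenvalues crosses the imaginary axis transversally, and the third eigenvalue is off the axis. Under these hypotheses Hopf's theorem \cite{MM} gives nonconstant periodic solutions of \eqref{e:z} for some $P$ near $P_0$. If $u$ were constant along one of them, then $\Re z=0$ and $(\Im z)'=\alpha s(q-\Im z)$, so $z$ would be constant as well. Hence $m_3$ is nonconstant.
\end{Proof}

\subsection{Domain walls at arbitrary speeds}

A second Lyapunov function gives domain walls below the threshold $s_*$ as well.

\begin{Theorem}\label{t:wall}
Let $s>0$ and $\Omega\in\R$, and suppose that
\begin{equation}\label{e:wall}
q(m)^2<(2+m)\,g(m)\qquad\text{for all }m\in[-1,1].
\end{equation}
Then there is exactly one nontrivial coherent structure with speed $s$ and frequency $\Omega$. It is a domain wall from $\3$ at $\xi=-\infty$ to $-\3$ at $\xi=+\infty$.
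\end{Theorem}

\begin{Remark}
Condition \eqref{e:wall} holds whenever $h>|\mu|+\max(\tbeta/\alpha+q^2)$. So every speed and frequency is realized by a wall, for every polarization. At $m=-1$ the condition is exactly $U_m(-1)>0$, the condition for $-\3$ to be linearly attracting in \eqref{e:ode}. The flip gives the corresponding result for negative fields. The wall computed in \cite{RS} for $\alpha=1$, $\beta=\frac34$, $\cc=\frac12$, $\mu=-1$, $h=10$ has predicted values $s=\sqrt{15}$, $\Omega=9$. These satisfy \eqref{e:wall}, since $q^2<5$ and $g\ge7.5$.
\end{Remark}

\begin{Proof}[ (Theorem~\ref{t:wall})]
Let $j=X\cdot\n'$ and $E=\frac12|\n'|^2+(h-\Omega)m-\frac12\mu m^2$, and note that $h-\Omega-\mu m=g-sq$. Taking the scalar product of \eqref{e:ode} with $\n'$, $Z$ and $X$, and using \eqref{e:XZ}, we obtain
\begin{align*}
E'&=-\alpha s|\n'|^2+\alpha sqj,\\
(m'+\alpha sm)'&=-m|\n'|^2-sj-(g-sq)r^2,\\
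(j-sm)'&=\alpha s(qr^2-j).
\end{align*}
Hence $W=E+\frac12\alpha s(m'+\alpha sm)-\frac12s(j-sm)$ satisfies
\[
W'=-\frac{\alpha s}{2}\Big[(2+m)|\n'|^2-2qj+gr^2\Big].
\]
Since $|j|\le r|\n'|$, condition \eqref{e:wall} gives $W'\le-c(|\n'|^2+r^2)$ for some $c>0$. Also $W\to\infty$ as $|\n'|\to\infty$. So every forward orbit is bounded, and every bounded half-orbit converges to one of the equilibria $(\pm\3,0)$. A nontrivial coherent structure connects different poles, because $W$ decreases strictly along it.

By \eqref{e:wall},
\[
U_m>q^2\Big(\frac1{2+m}+m\Big)=\frac{q^2(1+m)^2}{2+m}\ge0\qquad\text{on }[-1,1].
\]
By Lemma~\ref{l:local}(a), $-\3$ is therefore a sink, and exactly one nontrivial orbit leaves $\3$. This orbit is bounded and converges to $-\3$, and there is no other nontrivial coherent structure.
\end{Proof}

\end{document}
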